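\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}
\title{Optimal correlation engineering and the cost of outrunning the light cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been proposed that operations on ancillas which purify a beam of light can raise its speed by about one percent. No deterministic operation can do this. If the ancillas are measured and one outcome is kept, however, the mean field can show a pulse at any distance ahead of the light front. I determine the best probability $P$ of this event, over all measurements and for every smooth pulse shape. For intense pulses $\ln(1/P)=K_1+(2.338\ldots+o(1))K_3^{1/3}$, where $K_1$ and $K_3$ are explicit weighted energy integrals of the classical pulse, and the constant is the magnitude of the first zero of the Airy function. The bound $P\le e^{-K_1}$ holds at every intensity. A coherent superposition of Uhlmann gauge transformations attains both terms. The result covers the vacuum and purified thermal light, with no cutoff on the number of modes.
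\end{abstract}
\maketitle

\section{Introduction}
In special relativity, a device switched on at a given moment has no influence beyond the light front that leaves it at that moment. The field ahead of the front is nevertheless entangled with the field behind it and, for natural light, with whatever system purifies the beam. Patrascu [1] proposed to use this entanglement to engineer the causal structure (see also [2]). He argued that unitary operations on the purifying ancillas, that is, Uhlmann gauge transformations, can make the mean electric field travel about $3000$ km/s faster than $c$.

As a deterministic statement this is false, by the no-signalling theorem [3], and I locate the error below. What survives is a heralded effect, in which one measures the accessible systems and keeps only some of the runs. I retain the criterion of [1], namely that the mean field should show the advanced pulse, and ask how large the fraction of retained runs can be.

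That such effects exist is a consequence of the Reeh--Schlieder theorem [4]. Sokolovski and Sala Mayato [5] studied the advancement of a pulse by postselection. Ber, Kenneth and Reznik [6] prepared field states outside the light cone by superoscillations and estimated the success probability of their scheme. Falcone and Conti [7] approximated remote coherent states by averaging a mirrored displacement over boosts with a Gaussian weight, without optimising the probability. In the opposite direction, Blanco-Romero and Almenares Mendoza [8] bounded the probability of preparing a prescribed global vector in terms of its modular energy, without a matching protocol.

Here I solve the optimisation through second order. Consider a one-way beam of cross section $S$ at temperature $T$, and let $x$ be the distance ahead of the front. For a desired pulse $E(x)$ supported in $x>0$, put
\begin{equation}\label{K13}
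K_1=\frac{\epsilon_0S}{\hbar c}\int b\,E^2dx,\qquad
K_3=\frac{\epsilon_0S}{\hbar c}\int b\,[(bE)']^2dx,\qquad
b(x)=\lambda\left(1-e^{-2\pi x/\lambda}\right),
\end{equation}
where $\lambda=\hbar c/k_BT$. In the vacuum $b(x)=2\pi x$. As the intensity grows at fixed shape, the optimal probability obeys
\begin{equation}\label{law}
\ln\frac1P=K_1+\big(\zeta+o(1)\big)K_3^{1/3},
\end{equation}
where $-\zeta=-2.3381\ldots$ is the first zero of the Airy function $\mathrm{Ai}$.

The leading term can be anticipated. It is the relative entropy of a coherent state [9], and relative entropy governs the asymptotic cost of approximating a state [10], also in general von Neumann algebras, where exact error exponents are now known [11]. Those results concern a prescribed quantum state, and the second-order term in [10] is a square root. Prescribing only the classical field leaves the state free and leads to a different law. The new results are the cube-root term with its exact constant, an operation that attains it, and the proof that no operation does better. The variational problem that produces $\zeta$ is familiar from energy--time uncertainty relations [12].

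\section{Uhlmann gauge freedom and heralded operations}
I first need a description of what the experimenter can do. Let $\cN$ be the von Neumann algebra of observables ahead of the front, and let $\Omega$ be the purified state of the light. I give the experimenter the whole commutant $\cM=\cN'$, which contains the ancillas and the field behind the front. The Uhlmann gauge transformations are the unitaries of $\cM$.

A \emph{herald} is an outcome with Kraus operators $A_j\in\cM$, where $\Lambda=\sum_jA_j^\dagger A_j\le1$. Its probability, its cost and the conditional state ahead of the front are
\begin{equation}\label{herald}
p=\langle\Omega,\Lambda\Omega\rangle,\qquad L=\ln\frac1p,\qquad
\tau(B)=\frac{\langle\Lambda\Omega,B\Omega\rangle}{p}\quad(B\in\cN).
\end{equation}
This includes adaptive sequences of measurements and additional independent ancillas. Since $\Lambda$ commutes with $\cN$,
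\begin{equation}\label{dom}
\tau(B)\le e^L\langle\Omega,B\Omega\rangle\qquad\text{for }B\ge0.
\end{equation}

A deterministic operation has $\Lambda=1$ and changes nothing ahead of the front. The contrary conclusion of [1] comes from a unitary that is assumed to act on non-orthogonal ancilla states as $U|a_k\rangle=e^{i\theta_k}|a_k\rangle$. A unitary preserves overlaps, so $e^{i\theta_k}=e^{i\theta_{k'}}$ whenever $\langle a_{k'}|a_k\rangle\neq0$. The phases therefore cancel from every element of the photon density matrix.

To treat $p<1$ I use modular theory [13]. Assume that $\Omega$ is cyclic and separating for $\cN$, as it is in all the examples below. There are then a self-adjoint modular Hamiltonian $X$ and an antiunitary involution $J$ such that
\begin{equation}
X\Omega=0,\qquad J\Omega=\Omega,\qquad JXJ=-X,\qquad J\cN J=\cM .
\end{equation}
Conjugation by $e^{itX}$ preserves both algebras, and
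\begin{equation}\label{tomita}
e^{-X/2}B\Omega=JB^\dagger\Omega\quad(B\in\cN),\qquad
e^{X/2}V\Omega=JV^\dagger\Omega\quad(V\in\cM).
\end{equation}
Moreover, every normal state of $\cN$ is represented by a unit vector $\Phi$ with $J\Phi=\Phi$. I call this choice of purification the symmetric gauge.

\section{The classical field, what is an advanced pulse?}
Purified Gaussian light is described by the vacuum $\Omega$ of a bosonic Fock space. The algebra $\cN$ is generated by the displacements $D(h)=\exp[a^\dagger(h)-a(h)]$, where $h$ runs over a closed real subspace $\cR$ of the one-particle space. The elements of $\cR$ are the classical field profiles ahead of the front. In this situation $X$ is the second quantisation of a one-particle operator $\kappa$, and $e^{it\kappa}\cR=\cR$ [14].

I call $h\in\cR$ smooth if it lies in the domain of every power of $\kappa$. Then $i\kappa h$ is also a smooth element of $\cR$. For smooth profiles define
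\begin{equation}
K(h,h')=\mathrm{Re}\langle h,\kappa h'\rangle,\qquad K(h)=K(h,h),\qquad
Q(h)=a^\dagger(\kappa h)+a(\kappa h).
\end{equation}
The quadrature $Q(h)$ is measurable ahead of the front, because $e^{itQ(h)}=D(it\kappa h)\in\cN$. The commutation relations give
\begin{equation}\label{ccr}
\begin{gathered}
D(h)^\dagger XD(h)=X+Q(h)+K(h),\qquad
D(h)^\dagger Q(h')D(h)=Q(h')+2K(h,h'),\\
e^{itX}Q(h)e^{-itX}=Q(e^{it\kappa}h).
\end{gathered}
\end{equation}

Fix a smooth pulse shape $f$ with $\kappa f\ne0$. Let $\mu$ be the spectral measure of $\kappa$ in the vector $f$, with moments $m_j=\int k^jd\mu(k)$. Equation (\ref{tomita}) implies the detailed balance relation $d\mu(-k)=e^{-k}d\mu(k)$, so every $m_j$ is positive. In particular $m_1=K(f)$ and $m_3=K(i\kappa f)$.

I define the heralded amplitude of the pulse, and the optimal probability at intensity $n$, by
\begin{equation}
\alpha=\frac{\tau(Q(f))}{2m_1},\qquad
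P(n)=\sup\{p:\ \text{the herald has }\alpha\ge\sqrt n\}.
\end{equation}
Thus $\alpha$ is the component of the mean field along $f$ in the scalar product $K$. Any state whose mean field is $\sqrt n f$ has $\alpha=\sqrt n$, whatever its fluctuations. The main result of this article is that, for every such $f$,
\begin{align}
\ln\frac1{P(n)}&\ge nm_1&&\text{for all }n>0,\label{main1}\\
\ln\frac1{P(n)}&=nm_1+\zeta w+o(w),\qquad w=(nm_3)^{1/3},&&\text{as }n\to\infty.\label{main2}
\end{align}

Let us see that this contains (\ref{law}). The thermal correlation function of a one-way field is proportional to $\sinh^{-2}[\pi(x-x')/\lambda]$, which is the vacuum correlation function in the coordinate $z=e^{2\pi x/\lambda}$. The vacuum on the whole $z$ line therefore purifies the beam. The ancilla is $z<0$, the beam behind the front is $0<z<1$, and the region ahead is $z>1$. The modular flow of the last region is the dilation $2\pi(z-1)\partial_z=b(x)\partial_x$ [15,16]. Hence $K$ is the classical energy per unit length, $\epsilon_0SE^2$, integrated with the weight $b/\hbar c$, and $i\kappa$ acts as $E\mapsto\pm(bE)'$.

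A pulse whose vector potential is infinitely differentiable and compactly supported in $x>0$ is thus smooth. If $\sqrt nf$ has electric field $E$ and the heralded mean field is $\bar E$, then
\begin{equation}\label{dict}
nm_1=K_1,\qquad nm_3=K_3,\qquad
\frac{\alpha}{\sqrt n}=\frac{\int b\,E\bar E\,dx}{\int b\,E^2dx}.
\end{equation}
Equations (\ref{main1}) and (\ref{main2}) also apply to the Maxwell vacuum in three space dimensions, with the pulse in a Rindler wedge and the experimenter in the opposite wedge. There $X$ is $2\pi$ times the boost generator [15].

The next three sections prove (\ref{main1}) and (\ref{main2}). Constants in the estimates may depend on $f$ and on auxiliary functions that have been fixed, but never on $n$ or on the herald.

\section{Purified states of light in the symmetric gauge}
Take any herald, and let $\Phi=J\Phi$ represent its conditional state $\tau$. By (\ref{dom}), the rule $AB\Omega=\sqrt p\,B\Phi$ for $B\in\cN$ defines a contraction $A$. It commutes with $\cN$, so $A\in\cM$, and it satisfies $A^\dagger A=\Lambda$ and $\Phi=A\Omega/\sqrt p$. For any contraction $V\in\cM$, equation (\ref{tomita}) gives
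\begin{equation}\label{exp}
\|e^{X/2}V\Phi\|^2=\frac{\|A^\dagger V^\dagger\Omega\|^2}{p}\le e^L.
\end{equation}
This is the estimate of [8]. I will exploit the freedom to choose $V$ in it.

Taking $V=1$ and using $J\Phi=\Phi$ shows that $\Phi$ lies in the domains of both $e^{X/2}$ and $e^{-X/2}$. It therefore lies in the domain of $X$, and $\langle\Phi,X\Phi\rangle=0$ by symmetry.

Now let $B\in\cN$ be such that $B\Omega$ is in the domain of $X$, and put $B(t)=e^{itX}Be^{-itX}$. Since $B(t)$ commutes with $A$,
\begin{equation}
e^{itX}B\Phi=B(t)\left(e^{itX}\Phi-\Phi\right)+p^{-1/2}Ae^{itX}B\Omega .
\end{equation}
The right side is differentiable in norm at $t=0$. Hence $B\Phi$ is in the domain of $X$, with
\begin{equation}\label{leibniz}
XB\Phi=BX\Phi+p^{-1/2}AXB\Omega .
\end{equation}
Taking the scalar product with $B\Phi=p^{-1/2}AB\Omega$ gives
\begin{equation}\label{work}
\langle B\Phi,XB\Phi\rangle=\langle\Phi,B^\dagger BX\Phi\rangle+\frac1p\langle\Lambda\Omega,B^\dagger XB\Omega\rangle .
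\end{equation}

Choose $B=D(-\alpha f)$. By (\ref{ccr}) the right side equals $-\alpha\tau(Q(f))+\alpha^2m_1=-\alpha^2m_1$. The gauge transformation $V=JBJ$ gives $V\Phi=JB\Phi$, in which the mean of $X$ is $+\alpha^2m_1$. Jensen's inequality and (\ref{exp}) yield $\alpha^2m_1\le L$. This proves (\ref{main1}), which is a form of the usual bound on extractable work by free energy.

\section{The Uhlmann approach, superposing gauge transformations}
A single gauge transformation has no effect ahead of the front, but a heralded superposition of them does. Let $\psi=D(\sqrt nf)\Omega$ be the coherent pulse, and consider the unitaries
\begin{equation}
V_t=e^{itX}JD(-\sqrt nf)Je^{-itX}\in\cM,\qquad V_t\Omega=e^{itX}e^{-X/2}\psi,
\end{equation}
where the last equality is (\ref{tomita}). Averaging this family is the device used in [7]. The task here is to find the best weight.

Let $\chi$ be a real Lipschitz function with $|\chi|,|\chi'|\le1$ that vanishes above some value $v_0$. Write $\chi(v)e^{v/2}=\int g(t)e^{itv}dt$. The Cauchy--Schwarz inequality and Plancherel's theorem give
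\begin{equation}
\|g\|_1^2\le\pi\int(1+t^2)|g|^2dt
=\frac12\int\left[\chi^2+\left(\chi'+\tfrac12\chi\right)^2\right]e^vdv\le2e^{v_0}.
\end{equation}
The operator $\|g\|_1^{-1}\int g(t)V_t\,dt$ is a contraction in $\cM$, and so it is a herald. As in [17], it can be realised by letting a quantum pointer control $t$ and then postselecting the pointer. It maps $\Omega$ to $\chi(X)\psi/\|g\|_1$. Writing $\Ex$ for averages over the distribution of $X$ in $\psi$, we conclude that the state proportional to $\chi(X)\psi$ is heralded with probability
\begin{equation}\label{filter}
p\ge\tfrac12e^{-v_0}\,\Ex[\chi(X)^2].
\end{equation}

The amplitude of this state can be computed exactly. Since $e^{itX}\psi$ is the coherent state with profile $\sqrt ne^{it\kappa}f$,
\begin{equation}
\Ex[e^{itX}]=\exp\Big[n\int(e^{itk}-1)d\mu\Big],\qquad
a(\kappa f)e^{itX}\psi=\sqrt n\int k\,e^{it(X+k)}\psi\,d\mu .
\end{equation}
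Differentiate the first identity in $t$, and take Fourier transforms of both. For $\chi\in C_c^\infty$ this gives
\begin{equation}
\Ex[X\chi(X)^2]=n\int k\,\Ex[\chi(X+k)^2]d\mu,\qquad
\langle\chi(X)\psi,Q(f)\chi(X)\psi\rangle=2\sqrt n\int k\,\Ex[\chi(X)\chi(X+k)]d\mu .
\end{equation}
Combining the two, we find that $\alpha\ge\sqrt n$ holds precisely when
\begin{equation}\label{criterion}
\Ex[(X-nm_1)\chi(X)^2]\ \ge\ n\int k\,\Ex\big[(\chi(X+k)-\chi(X))^2\big]d\mu(k).
\end{equation}
A narrow filter makes the right side large, whereas a wide one forces $v_0$ upwards. The two effects balance at the width $w$.

The lowest Dirichlet eigenvalue of $-d^2/dy^2+y$ on $y>0$ is $\zeta$, with eigenfunction $\mathrm{Ai}(y-\zeta)$. For any $\varepsilon>0$ there is therefore a real $u\in C_c^\infty(0,\infty)$, scaled so that $|u|,|u'|\le1$, with
\begin{equation}\label{rayleigh}
\int(u'^2+yu^2)dy<(\zeta+\varepsilon)\int u^2dy .
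\end{equation}
For $w\ge1$ I choose
\begin{equation}
v_0=nm_1+(\zeta+\varepsilon)w,\qquad \chi(X)=u(Z),\qquad Z=\frac{v_0-X}{w}.
\end{equation}

The distribution of $X$ is compound Poisson, with mean $nm_1$ and variance $nm_2$. It is that of a sum of $\lceil n\rceil$ independent, identically distributed terms with bounded third absolute moment. By the Berry--Esseen theorem [18], its distribution function differs from the Gaussian one by $O(n^{-1/2})$ uniformly. Put $\gamma=w/\sqrt{2\pi nm_2}$. Because $1\ll w\ll\sqrt n$, the probability that $Z$ lies in an interval of fixed length is $O(\gamma)$, uniformly in the position of the interval, and
\begin{equation}
\Ex[H(Z)]=\gamma\Big(\int H\,dy+o(1)\Big)\qquad\text{for each }H\in C_c^1 .
\end{equation}

The left side of (\ref{criterion}) is thus $w\gamma[\int(\zeta+\varepsilon-y)u^2dy+o(1)]$. For the right side write
\begin{equation}
\chi(X+k)-\chi(X)=-\frac kw\int_0^1u'(Z-sk/w)\,ds .
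\end{equation}
The mean square of this expression, multiplied by $w^2/\gamma$, is at most $Ck^2$ and tends to $k^2\int u'^2dy$ for each fixed $k$. By dominated convergence and $nm_3=w^3$, the right side of (\ref{criterion}) is $w\gamma[\int u'^2dy+o(1)]$.

Inequality (\ref{rayleigh}) now shows that (\ref{criterion}) holds for all large $n$. Since $\Ex[\chi(X)^2]$ is of order $\gamma\propto n^{-1/6}$, equation (\ref{filter}) gives
\begin{equation}\label{upper}
\ln\frac1{P(n)}\le nm_1+(\zeta+\varepsilon)w+O(\ln n).
\end{equation}

\section{Timing noise and the Airy bound}
It remains to show that no herald does better. The idea is that the modular energy cannot appreciably exceed $L$. Confining it just below $L$ makes the timing of the pulse uncertain, and this timing noise itself costs modular energy.

Take any herald with $\alpha\ge\sqrt n$. The lower bound to be proved increases with $n$, so I may replace $n$ by $\alpha^2$ and assume $\alpha=\sqrt n$. Since $\zeta<3$, I may also assume
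\begin{equation}\label{apriori}
L\le nm_1+3w .
\end{equation}
In the state $\Omega$, the quadrature $Q(h)$ is a centred Gaussian of variance $\|\kappa h\|^2$, so $\exp[Q(h)^2/(4\|\kappa h\|^2)]$ has mean $\sqrt2$. Equation (\ref{dom}) and Jensen's inequality give the rough estimate
\begin{equation}\label{rough}
\tau(Q(h)^2)\le4(L+1)\|\kappa h\|^2\le Cn\|\kappa h\|^2 .
\end{equation}

\emph{The cost of noise.} Fix a smooth $h$ with $K(h)>0$. The deviation of the field from the desired pulse in the direction $h$ is
\begin{equation}
\theta_h=\frac{Q(h)-2\sqrt nK(h,f)}{2K(h)} .
\end{equation}
As a step in the proof, I measure $\theta_h$ with unit resolution and remove the displacement that was found. This is the feedback argument of information thermodynamics [19]. With $\varphi(s)=(2\pi)^{-1/4}e^{-s^2/4}$, the Kraus operators are
\begin{equation}
B_s=D(-\sqrt nf-sh)\,\varphi(\theta_h-s)\in\cN,\qquad \|B_s\|\le1,\qquad\int B_s^\dagger B_s\,ds=1 .
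\end{equation}
The vector $\varphi(\theta_h-s)\Omega$ is a Gaussian superposition of coherent states with smooth profiles. The commutation relations can therefore be applied to it, and $\|XB_s\Omega\|$ decreases faster than any power of $s$. From (\ref{ccr}),
\begin{equation}
D(-\sqrt nf-sh)^\dagger XD(-\sqrt nf-sh)=X-\sqrt nQ(f)+nm_1+K(h)\left[(s-\theta_h)^2-\theta_h^2\right].
\end{equation}
The commutators $[Q(f),\theta_h]$ and $[[X,\theta_h],\theta_h]$ are numbers independent of $n$. With $\varphi$ evaluated at $\theta_h-s$, we therefore have
\begin{equation}
[Q(f),\varphi]=\varphi'\,[Q(f),\theta_h],\qquad
[X,\varphi]=\varphi'\,[X,\theta_h]+\tfrac12\varphi''\,[[X,\theta_h],\theta_h].
\end{equation}
Using $\int\varphi\varphi'ds=0$, $\int\varphi\varphi''ds=-1/4$ and $\int s^2\varphi^2ds=1$, we obtain
\begin{equation}\label{average}
\int B_s^\dagger XB_s\Omega\,ds=\left[-\sqrt nQ(f)+nm_1-K(h)\theta_h^2+C_h\right]\Omega,\qquad
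C_h=K(h)+\frac{\langle h,\kappa^3h\rangle}{16K(h)^2}.
\end{equation}

I now move this operation to the ancilla side. Define
\begin{equation}
\xi_s=JB_s\Phi=(JB_sJ)\Phi,\qquad \omega(\,\cdot\,)=\int\langle\xi_s,\,\cdot\;\xi_s\rangle\,ds .
\end{equation}
The operators $JB_sJ$ form a complete set of Kraus operators in $\cM$, so $\omega$ is a state that agrees with $\tau$ on $\cN$. Equation (\ref{leibniz}) shows that $\omega(X^2)$ is finite. Integrate (\ref{work}) over $s$. The first term gives $\langle\Phi,X\Phi\rangle=0$, and the second is given by (\ref{average}). Since $JXJ=-X$ and $\tau(Q(f))=2\sqrt nm_1$,
\begin{equation}\label{mean}
\omega(X)=nm_1+K(h)\,\tau(\theta_h^2)-C_h .
\end{equation}

Next consider the joint distribution of $s$ and $X$ defined by the vectors $\xi_s$. By (\ref{exp}), $\|e^{X/2}\xi_s\|^2\le e^L$ for every $s$, so the mean of $e^{X-L}/[\pi(1+s^2)]$ is at most one. The mean of $s^2$ is $1+\tau(\theta_h^2)$, which is $O(n)$ by (\ref{rough}). Write $v_\pm=\max(\pm v,0)$. The elementary inequality $v_+\le e^v/q+\ln q$ holds for $q\ge1$. Applying it with $q=\pi(1+s^2)$ gives
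\begin{equation}\label{wall}
\omega\big((X-L)_+\big)\le1+\ln\!\big[\pi\big(2+\tau(\theta_h^2)\big)\big]=O(\ln n).
\end{equation}
Equations (\ref{apriori}), (\ref{mean}) and (\ref{wall}) together improve the rough estimate to
\begin{equation}\label{fine}
\tau(\theta_h^2)=O(w)\qquad\text{for each fixed }h .
\end{equation}

\emph{Timing is conjugate to modular energy.} From now on $\xi_s$ and $\omega$ are those constructed with $h=i\kappa f$, the direction in which the modular flow moves the pulse. For this choice $K(h)=m_3$ and $K(h,f)=0$. Introduce
\begin{equation}
Y=\frac{L-X}{w},\qquad \Pi=\frac{w}{\sqrt n}\,\theta_{i\kappa f}=\frac{w\,Q(i\kappa f)}{2m_3\sqrt n}.
\end{equation}
Equations (\ref{mean}) and (\ref{wall}) become
\begin{equation}\label{scaled}
\frac{L-nm_1}{w}=\omega(Y)+\omega(\Pi^2)+o(1),\qquad \omega(Y_-)=o(1).
\end{equation}

To see that $Y$ and $\Pi$ are almost canonically conjugate, expand
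\begin{equation}
e^{it\kappa}i\kappa f=i\kappa f-t\kappa^2f+e_t,\qquad e_t\in\cR,\qquad \|\kappa e_t\|\le\tfrac12t^2\|\kappa^4f\| .
\end{equation}
By definition $Q(\kappa^2f)=2\sqrt nm_3+2m_5\theta_{\kappa^2f}$. Setting $t=-r/w$ in the last relation of (\ref{ccr}) therefore gives
\begin{equation}\label{weyl}
e^{irY}\Pi e^{-irY}=\Pi+r+R_r,\qquad
R_r=\frac{r\,m_5}{m_3\sqrt n}\,\theta_{\kappa^2f}+\frac{w\,Q(e_{-r/w})}{2m_3\sqrt n}.
\end{equation}
This identity holds on $\cM\Omega$, which contains every $\xi_s$, is invariant under $e^{itX}$, and lies in the domain of every quadrature $Q(h)$. The remainder $R_r$ is an observable ahead of the front, so its second moment is the same in $\omega$ and in $\tau$. Estimating its first term by (\ref{fine}) and its second by (\ref{rough}), we get
\begin{equation}\label{rem}
\omega(R_r^2)^{1/2}\le C|r|\sqrt{\frac wn}+\frac{Cr^2}{w}\le\frac{C'(|r|+r^2)}{w}.
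\end{equation}

Let $G(y)=\int\hat G(r)e^{iry}dr$ be a fixed real function in $C_c^\infty$. By (\ref{weyl}),
\begin{equation}
\langle\xi_s,e^{irY}\Pi\xi_s\rangle-\langle\Pi\xi_s,e^{irY}\xi_s\rangle
=r\langle\xi_s,e^{irY}\xi_s\rangle+\langle R_r\xi_s,e^{irY}\xi_s\rangle .
\end{equation}
Multiply by $i\hat G(r)$ and integrate over $r$ and $s$. The left side becomes the cross term in $\int\|(\Pi-iG(Y))\xi_s\|^2ds$. The first term on the right becomes $\omega(G'(Y))$. The second is $O(1/w)$, by (\ref{rem}) and the Cauchy--Schwarz inequality. Positivity of the squared norm thus gives
\begin{equation}\label{square}
\omega(\Pi^2)\ge-\omega\big(G'(Y)+G(Y)^2\big)-O(1/w).
\end{equation}

\emph{The choice of $G$.} Fix $\varepsilon>0$. For $y>-\varepsilon$ let $G_0$ be the logarithmic derivative of $\mathrm{Ai}(y+\varepsilon-\zeta)$, which has no zero in that range. The Airy equation gives
\begin{equation}
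y-G_0'-G_0^2=\zeta-\varepsilon,
\end{equation}
and $G_0(y)=O(\sqrt y)$ for large $y$. Take $G=\eta G_0$, where $0\le\eta\le1$ is a smooth cutoff supported in $(-\varepsilon,2y_1)$, equal to one on $[-\varepsilon/2,y_1]$, and with $|\eta'|\le2/y_1$ for $y\ge y_1$. For $y\ge-\varepsilon/2$ we have, since $\eta^2\le\eta$,
\begin{equation}
y-G'-G^2\ge(1-\eta)y+\eta(\zeta-\varepsilon)-|\eta'G_0|\ge\zeta-2\varepsilon ,
\end{equation}
provided $y_1\ge\zeta$ is large enough, because $|\eta'G_0|=O(y_1^{-1/2})$ there. For $y<-\varepsilon/2$ the function $G'+G^2$ is bounded and $y_->\varepsilon/2$. Hence there is a constant $C_\varepsilon$ such that
\begin{equation}
y-G'(y)-G(y)^2\ge\zeta-2\varepsilon-C_\varepsilon\,y_-\qquad\text{for all real }y .
\end{equation}
Inserting this and (\ref{square}) in (\ref{scaled}), we arrive at
\begin{equation}
L\ge nm_1+\big(\zeta-2\varepsilon-o(1)\big)w ,
\end{equation}
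uniformly over heralds. Since $\varepsilon$ is arbitrary here and in (\ref{upper}), this completes the proof of (\ref{main2}).

\section{Heralding the whole quantum state}
For comparison, suppose that we ask for the coherent state $\psi$ itself, with Uhlmann fidelity at least $F$ on $\cN$. Fix $0<F<1$, let $P_F(n)$ be the optimal probability, and let $z_F$ be the $F$-quantile of the standard normal distribution.

The fidelity is the supremum of $|\langle\psi,V\Phi\rangle|^2$ over contractions $V\in\cM$, and it does not depend on the purifications chosen [20]. Splitting the scalar product at $X=L+\ln n$ and using (\ref{exp}) gives
\begin{equation}
\sqrt F\le\Pr(X\le L+\ln n)^{1/2}+n^{-1/2},
\end{equation}
where $\Pr$ refers to $\psi$.

Conversely, let $\chi$ in (\ref{filter}) equal one below $v_0-1$ and fall linearly to zero at $v_0$. The fidelity is then at least $\Ex[\chi]^2/\Ex[\chi^2]\ge\Pr(X\le v_0-1)$. If we choose the smallest $v_0$ for which this probability is at least $F$, then $p\ge Fe^{-v_0}/2$. Applying the Berry--Esseen estimate to both bounds yields
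\begin{equation}\label{fid}
\ln\frac1{P_F(n)}=nm_1+z_F\sqrt{nm_2}+O(\ln n).
\end{equation}
This has the form known in finite dimension [10], and it shows that the exponent of [8] is attained for coherent pulses. For $F>1/2$, reproducing the quantum state is less probable than reproducing its classical field, by a factor exponential in $\sqrt n$.

\section{Causal structure and effective speed}
Let us return to the speed of light. Suppose that the heralded mean field contains a pulse of energy $W$ that appears to have travelled for a time $\ell/c$ at a speed of at least $(1+\delta)c$. The pulse then lies in $x\ge\delta\ell$. Since $b$ is increasing, (\ref{main1}) and (\ref{dict}) give
\begin{equation}\label{speed}
p\le\exp\left[-\frac{W\,b(\delta\ell)}{\hbar c}\right].
\end{equation}
In the vacuum this reads
\begin{equation}
\delta\le\frac{\hbar c\,\ln(1/p)}{2\pi W\ell}.
\end{equation}
By (\ref{main2}) every value of $\delta$ can be heralded. The exponent in (\ref{speed}) is approached by intense pulses that are short compared with their lead.

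Take the values $\delta=10^{-2}$ and $\ell=100$ m considered in [1], and light of frequency $\nu=5\times10^{14}$ Hz. In the vacuum the exponent is $4\pi^2\nu\delta\ell/c\approx6.6\times10^7$ for each photon energy $h\nu$ in the pulse, which excludes any practical use.

Purified natural light behaves very differently. Once the lead is large compared with $\lambda$, the exponent saturates at $W/k_BT$. At $T=5800$ K this is about $4.1$ per photon energy, however large the lead. The reason is that the herald selects a fluctuation of light that was already ahead of the front. The record of which runs were kept travels no faster than $c$, so no signal is advanced and the causal structure is unchanged.

\section{An experimental proposal}
The simplest realisation is a two-mode squeezed vacuum from parametric down-conversion. The signal mode plays the role of the light ahead of the front, and the idler is its ancilla. If the mean occupation is $\bar n$, then $X$ is $\beta=\ln(1+1/\bar n)$ times the difference of the photon numbers. A unit displacement of the signal has $m_1=\beta$ and $m_3=\beta^3$. The best probability of heralding $\mathrm{Re}\langle a\rangle\ge\sqrt n$ in the signal therefore satisfies
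\begin{equation}\label{single}
\ln\frac1{P(n)}=\beta\left(n+\zeta n^{1/3}\right)+o(n^{1/3}).
\end{equation}

The constant can be checked independently in this case. Among states with at most $N$ photons, the largest value of $(\mathrm{Re}\langle a\rangle)^2$ is half the square of the largest zero of the Hermite polynomial $H_{N+1}$, namely $N-\zeta N^{1/3}+o(N^{1/3})$ [21]. Reaching the amplitude $\sqrt n$ thus requires photon numbers up to about $n+\zeta n^{1/3}$, whose Boltzmann weight agrees with (\ref{single}).

The natural benchmark is homodyne detection of the idler. The quadratures $q=(a+a^\dagger)/\sqrt2$ have variance $\frac12\coth(\beta/2)$, and an idler outcome $q$ gives the signal mean $q/\cosh(\beta/2)$. Keeping the outcomes above a threshold then costs $\ln(1/p)=n\sinh\beta+O(\ln n)$. For $\bar n=0.1$ the homodyne rate is $5.45$, whereas the optimal rate is $2.40$. An experiment could record the heralded amplitude against the acceptance rate and look for idler measurements that enter the gap between the two. These are asymptotic predictions, and I do not give an optical circuit for the optimal herald.

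\section{Conclusion}
Operations on the ancillas that purify a beam cannot widen the light cone, but they can select runs in which a classical pulse appears ahead of it. I have shown that the probability of such a selection never exceeds $e^{-K_1}$, and that for intense pulses its optimal value is $\exp[-K_1-(\zeta+o(1))K_3^{1/3}]$. A superposition of Uhlmann gauge transformations, which filters the modular energy with an Airy profile, attains this value. The proof assumes a Gaussian initial state of a free field and a fixed pulse shape, and it places no restriction on the measurement.

\end{document}
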